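\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\fE}{\mathfrak E}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title[The abelian/nonabelian correspondence for flag manifolds]
{A short proof of the abelian/nonabelian correspondence for flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciocan-Fontanine, Kim and Sabbah proved that the big equivariant quantum
cohomology of a partial flag manifold is the Frobenius manifold induced by the
Weyl anti-invariant part of the quantum cohomology of its abelian quotient.
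We give a direct proof. It uses no mirror theorem, no Quot schemes or quasimaps,
no twisted invariants and no reconstruction theorem. The two fundamental
solutions satisfy the same localization recursion, and the divisor equation
then forces them to be equal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two quotients}
Fix $0=k_0<k_1<\dots<k_r<k_{r+1}=n$. The torus $S=(\C^*)^n$ acts on $\C^n$,
with weight $\lambda_a$ on the basis vector $\mathbf e_a$. We write
$H(X)=H^*_S(X;\C)$, graded by complex degree, and $(\ ,\ )_X$ for the
Poincar\'e pairing. All characteristic classes are equivariant.

The manifold $F$ of flags $V_1\subset\dots\subset V_{r+1}=\C^n$ with
$\dim V_i=k_i$ is the GIT quotient of
$\bigoplus_{i=1}^r\Hom(\C^{k_i},\C^{k_{i+1}})$ by $\prod_{i=1}^r GL_{k_i}$.
The quotient $Y$ by the diagonal torus is a tower
\[
Y=Y_1\to Y_2\to\dots\to Y_{r+1}=\mathrm{pt},
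\]
described as follows \cite[\S5.1]{BCK2}. Put $E_{r+1}=\C^n$. The bundle
$Y_i\to Y_{i+1}$ parametrizes ordered tuples of lines
$L_{i1},\dots,L_{ik_i}\subset E_{i+1}$, the \emph{lines of level $i$}, and
$E_i$ is their external direct sum. The Weyl group
$W=\prod_{i=1}^r\mathfrak S_{k_i}$ acts on $Y$ by renumbering the lines, and
commutes with $S$. We write $H(Y)^W$ and $H(Y)^-$ for the invariant and
anti-invariant classes.

Put $x_{ij}=c_1(L_{ij}^\vee)$. The set $\Phi_+$ of positive roots consists of
the classes $\alpha=x_{ij}-x_{ij'}$ with $j<j'$. Each is the first Chern class
of $L_\alpha=\Hom(L_{ij},L_{ij'})$. Set
\[
\omega=\sqrt{(-1)^{|\Phi_+|}/|W|}\ \prod_{\alpha\in\Phi_+}\alpha .
\]
Let $Y^\circ\subset Y$ be the open set where all maps $E_i\to E_{i+1}$ are
injective. It parametrizes flags together with an ordered splitting of each of
$V_1,\dots,V_r$ into lines. The projection $\pi:Y^\circ\to F$ is smooth, with
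relative tangent bundle
\begin{equation}\label{eq:Tpi}
T_\pi=\bigoplus_{\alpha\in\Phi_+}(L_\alpha\oplus L_\alpha^\vee).
\end{equation}
A class $\gamma\in H(Y)^W$ is a polynomial in the $x_{ij}$, symmetric in each
level. By the splitting principle there is a unique $\bar\gamma\in H(F)$ with
$\pi^*\bar\gamma=\gamma|_{Y^\circ}$. One calls $\gamma$ a \emph{lift} of
$\bar\gamma$. The classical correspondence \cite{ES,Ma}, reproved in
Lemma~\ref{lem:points}, says that
\[
\iota:H(F)\to H(Y)^-,\qquad \bar\gamma\mapsto\gamma\omega ,
\]
is a well-defined isometric isomorphism.

Let $D_i$ denote $c_1(V_i^\vee)$ on $F$ and $c_1(E_i^\vee)$ on $Y$, and put
$D=D_1+\dots+D_r$. By descending induction on $i$, every $L_{ij}^\vee$ is
globally generated and $D_i+\dots+D_r$ is ample on $Y_i$. For a curve class
$\beta$ with $d_i=D_i\cdot\beta$, define
\[
Q^\beta=\prod_iQ_i^{d_i}\ \text{ on }F,\qquad
Q^\beta=(-1)^{\epsilon(\beta)}\prod_iQ_i^{d_i}\ \text{ on }Y,
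\]
where $\epsilon(\beta)=\sum_{\alpha\in\Phi_+}\alpha\cdot\beta
\equiv\sum_i(k_i-1)d_i \pmod 2$. This builds in the specialization of Novikov
variables of \cite{CKS}.

Let $X$ be $F$ or $Y$, and let $\tau$ be a linear combination of classes on $X$
with formal coefficients. As usual, omitting unstable terms,
\[
\lla\phi_1,\dots,\phi_j\rra^X_\tau=\sum_{\beta,\ell}\frac{Q^\beta}{\ell!}
\langle\phi_1,\dots,\phi_j,\tau,\dots,\tau\rangle^X_{0,j+\ell,\beta}.
\]
The big quantum product $\star_\tau$ and the fundamental solution $M_X(\tau)$
are defined by
\[
(\phi\star_\tau\phi',\phi'')_X=\lla\phi,\phi',\phi''\rra^X_\tau,\qquad
(M_X(\tau)\phi,\phi')_X=(\phi,\phi')_X+
\lla\tfrac{\phi'}{z-\psi},\phi\rra^X_\tau .
\]

\subsection{The theorem}
Choose a homogeneous $\C[\lambda]$-basis $\{\sigma_\nu\}$ of $H(F)$ with
$\sigma_0=1$, and homogeneous lifts $\gamma_\nu\in H(Y)^W$. The quantum
cohomology of $F$ is a formal Frobenius manifold over $\C[[Q]][\lambda]$, with
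flat coordinates $t_\nu$ dual to the $\sigma_\nu$ and Euler field
\[
\fE_F=\sum_\nu(1-\deg\sigma_\nu)\,t_\nu\partial_{t_\nu}+c_1(TF)
+\sum_a\lambda_a\partial_{\lambda_a}.
\]
Let $N$ be the formal manifold of classes $\tau=\sum\tau_\nu\gamma_\nu$. We
identify a vector field $\xi$ on $N$ with the class $\xi(\tau)$. Following
\cite[\S3]{CKS}, give $N$ the metric and product determined by
\[
{}^\omega g(\xi,\eta)=(\xi\star_\tau\omega,\eta\star_\tau\omega)_Y,\qquad
(\xi\circ\eta)\star_\tau\omega=\xi\star_\tau\eta\star_\tau\omega .
\]
The unit is $1$. The Euler field $\fE_N$ is given by the formula for $\fE_F$,
with $\tau_\nu$ and $c_1(TY)$ in place of $t_\nu$ and $c_1(TF)$.

\begin{theorem}[Ciocan-Fontanine--Kim--Sabbah {\cite[Theorem 4.1.1]{CKS}}]
\label{thm:CKS}
There are unique coordinates $s_\nu$ on $N$ that vanish at $\tau=0$ and satisfy
$\partial_{s_\nu}\star_\tau\omega=\gamma_\nu\omega$. The map $t_\nu=s_\nu$
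identifies the metric, product, unit and Euler field of $N$ with those of the
equivariant quantum cohomology of $F$. In particular, the two potentials agree
up to terms of degree at most two. The same holds non-equivariantly.
\end{theorem}

We obtain it by differentiating the following identity.

\begin{theorem}\label{thm:M}
Let $\tau=\sum\tau_\nu\gamma_\nu$ for any finite family
$\gamma_\nu\in H(Y)^W$. Define $s\in H(F)[[Q,\tau]]$ by
$(s,\sigma)_F=\lla\iota\sigma,\omega\rra^Y_\tau$ for all $\sigma\in H(F)$, so
that $s\equiv\bar\tau \pmod Q$. Then
\[
M_Y(\tau)\,\iota=\iota\,M_F(s).
\]
\end{theorem}

For $\tau\in N$, this identity applied to the class $1$ is the relation between
big $J$-functions that \cite[Lemma 5.3.1]{CKS} deduces from
Theorem~\ref{thm:CKS}.

\subsection{Earlier proofs}
The proof in \cite{CKS} rests on four results: the formula for the small
$J$-function of $F$, obtained from Quot schemes by Bertram, Ciocan-Fontanine
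and Kim \cite{BCK1,BCK2}; Givental's mirror theorem for $Y$; and equivariant
versions of the reconstruction theorems of Lee--Pandharipande and of
Kontsevich--Manin.

Webb's theorem on quasimap $I$-functions \cite{We}, combined with wall-crossing
\cite{CK}, can replace the first two results. This extends the theorem to other
Fano quotients \cite{We,GK}. Coates, Lutz and Shafi \cite{CLS} derive a
Lagrangian cone version from Webb's theorem and the mirror theorem for big
$I$-functions. Gonz\'alez and Woodward \cite{GW} prove a variant using gauged
maps. The recent extension to trivial flag bundles by Ciocan-Fontanine and Koto
\cite{CKo} uses the result of \cite{CKS} as an input.

The closest arguments to ours compare torus localization on $F$ with
localization in a \emph{twisted} theory of $Y$. They are due to Taipale
\cite{Ta} for Grassmannians and, in quantum $K$-theory, to Givental and Yan
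\cite{GY} for Grassmannians and to Yan \cite{Ya} for flag manifolds. The idea of
matching recursion coefficients comes from these works. For flag manifolds the
obstacle is that neither the fixed points nor the one-dimensional orbits of $S$
on $Y$ need be isolated. Yan overcomes it by enlarging the torus, passing to a
limit, and proving a vanishing theorem for the extra contributions.

\subsection{What is new}
Our contribution is the proof, which rests on two observations.
\begin{enumerate}
\item In the \emph{untwisted} theory the obstacle disappears. By a rank count,
anti-invariant classes vanish on all fixed components outside $Y^\circ$. The
curves that then remain in the recursion are just the lifts of those for $F$
(Lemmas~\ref{lem:points} and \ref{lem:chains}). No auxiliary parameter or limit
is needed.
\item The recursion and the divisor equation determine the fundamental solution
on the whole big parameter space, by a few lines of linear algebra
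(\S\ref{sec:unique}). This is a variant of Givental's uniqueness argument
\cite{Gi} that needs no graph spaces. It removes the need for reconstruction or
for a characterization of the Lagrangian cone.
\end{enumerate}

We never compute a $J$-function. From Gromov--Witten theory we use virtual
localization \cite{GP} and the standard axioms. In particular, the string and
divisor equations and the topological recursion relation give the following
identities \cite{Gi,Pa}, where $\delta=\sum_iQ_i\partial_{Q_i}$:
\begin{gather}
M_X(\tau)\equiv e^{\tau/z}\pmod Q,\qquad
M_X(\tau)1=1+\tau/z+O(z^{-2}),\label{eq:norm}\\
z\,\partial_\xi M_X(\tau)=M_X(\tau)\,(\xi\star_\tau),\qquad
(D+z\delta)M_X(\tau)=M_X(\tau)\,(D\star_\tau).\label{eq:qde}
\end{gather}

\section{Fixed points}

At a fixed point of $Y$, each line $L_{ij}$ has weight $\lambda_a$ for some
$a$, which we call its \emph{label}. Call a fixed point $p$ \emph{good} if it
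lies in $Y^\circ$ or, equivalently, if the labels within each level are
distinct. Then $\omega(p)\neq0$, and we write $\bar p=\pi(p)$. The good points
over a fixed flag correspond to the orderings of the coordinate axes in each of
$V_1,\dots,V_r$, so they form one free $W$-orbit. In particular, good points
are isolated in $Y^S$. By \eqref{eq:Tpi},
\begin{equation}\label{eq:euler}
e(T_pY)=|W|\,\omega(p)^2\,e(T_{\bar p}F).
\end{equation}

\begin{lemma}\label{lem:points}
The map $\iota$ is a well-defined isometric isomorphism. For $\sigma\in H(F)$
we have $(\iota\sigma)(p)=\omega(p)\sigma(\bar p)$ at good points $p$, and
$\iota\sigma$ restricts to zero on every other component of $Y^S$.
\end{lemma}

\begin{proof}
The monomials $\prod x_{ij}^{m_{ij}}$ with $0\le m_{ij}<k_{i+1}$ form a
$\C[\lambda]$-basis of $H(Y)$, and $W$ permutes them. Antisymmetrizing, we see
that $H(Y)^-$ has the basis
$\omega\prod_i\mathsf s_{\mu_i}(x_{i1},\dots,x_{ik_i})$. Here $\mathsf s_{\mu_i}$
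runs over the Schur polynomials of partitions in a $k_i\times(k_{i+1}-k_i)$
rectangle. Since $F$ is a tower of Grassmann bundles, the classes
$\prod_i\mathsf s_{\mu_i}(V_i^\vee)$ form a basis of $H(F)$. Define $\iota$ by
matching these bases. The formula at good points is then clear. For any
invariant $\gamma$, it shows that $\iota^{-1}(\gamma\omega)$ and $\bar\gamma$
agree on $F^S$, so they are equal.

By the localization theorem, $H^*(Y^S)^-$ has dimension
$\operatorname{rank}H(Y)^-=\operatorname{rank}H(F)=|F^S|$. The $|F^S|$ free
orbits of good points already contribute one dimension each. Hence the rest of
$Y^S$ has no anti-invariant cohomology, which proves the vanishing. Finally,
$\iota$ is an isometry by \eqref{eq:euler} and the Atiyah--Bott formula.
\end{proof}

\section{Curves between good points}

An \emph{unbroken chain of weight $w\ne0$} in $X$ (see \cite{OP,CK,FL}) is an
$S$-fixed two-pointed stable map of the following kind. Its domain is a chain
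of $\PP^1$'s running from the first marking to the second. Each component
covers the closure of a one-dimensional orbit, and has cotangent weight $w$ at
its initial point and $-w$ at its final point. Here $w$ is a rational character
of $S$.

We use two elementary facts about a component of such a chain.
\begin{itemize}
\item[(a)] For an equivariant line bundle $L$, the final weight minus the
initial weight is $(\deg L)\,w$.
\item[(b)] At the initial point, the target has a tangent weight $-mw$ for some
integer $m\ge1$. If it has only one such weight, counted with multiplicity,
then only one orbit can be the image. This follows by linearizing the action
near the point.
\end{itemize}

For a fixed flag $\bar p$, let $h(a)$ be the least $i$ with
$\mathbf e_a\in V_i$. The weights of $T_{\bar p}F$ are the
$\lambda_b-\lambda_a$ with $h(a)<h(b)$, each occurring once. Take such a pair
$(a,b)$, an integer $m\ge1$, and a good point $p$ over $\bar p$. At every level
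below $h(b)$ where the line $\C\mathbf e_a$ occurs, replace it by
\[
\C(y_0^m\mathbf e_a+y_1^m\mathbf e_b),\qquad [y_0:y_1]\in\PP^1,
\]
and keep all other lines fixed in $\C^n$. This defines $u:\PP^1\to Y^\circ$,
running from $p$ to a good point $q$. We call $u$ and $\bar u=\pi u$
\emph{edges}. Both are unbroken chains of weight $(\lambda_a-\lambda_b)/m$ with
$m$ automorphisms. Each edge from $\bar p$ lifts to exactly one edge from $p$.

\begin{lemma}\label{lem:chains}
Every unbroken chain in $F$ is an edge. So is every unbroken chain in $Y$ whose
two ends are good.
\end{lemma}

\begin{proof}
In both cases (b) gives $w=(\lambda_a-\lambda_b)/m$ for some $a\neq b$ and
$m\ge 1$. In $F$, (b) also shows that the first component is an edge. At its
end $h(a)$ and $h(b)$ have been exchanged, so $\lambda_b-\lambda_a$ is not a
tangent weight. Hence there is no second component.

In $Y$, each $L_{ij}$ has degree $\le0$ on each component. By (a), it either
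has degree zero and keeps its label, or changes its label from $a$ to $b$. Let
$p$ be the initial point of the chain, and let $h=h(b)$ there. At each level
$i\ge h$, one line has label $b$ at $p$, and it keeps this label throughout.
Since the final point is good, no other line of that level can acquire the
label $b$. So all $L_{ij}$ with $i\ge h$ have degree zero, and the chain lies
in a fibre $Z$ of $Y\to Y_h$.

At a fixed point, the tangent weights of $Z$ are those of
\[
\bigoplus_{i<h}\bigoplus_j\Hom(L_{ij},E_{i+1}/L_{ij}).
\]
At $p$, the weight $\lambda_b-\lambda_a$ can come only from a line of level
$h-1$ with label $a$, and it occurs at most once. By (b) applied to $Z$, we get
$h(a)<h$, and the first component is an edge. At its end no line of level below
$h$ has label $a$. So $\lambda_b-\lambda_a$ is not a tangent weight of $Z$
there, and there is no second component.
\end{proof}

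Since $F$ is homogeneous, $\Mbar_{0,2}(F,\beta)$ is unobstructed, and so its
fixed locus is smooth. Unbroken chains of a given weight form an open and
closed part of the fixed locus \cite[\S2]{FL}. By Lemma~\ref{lem:chains}, an
edge $\bar u$ is therefore \emph{rigid}: its deformation and obstruction spaces
have no zero weight. We write $\cN$ for virtual normal bundles of fixed loci.

\begin{lemma}\label{lem:edge}
An edge $u$ in $Y$ from $p$ to $q$, of class $\beta$, is rigid, and
\[
e(\cN_u)=(-1)^{\epsilon(\beta)}\,|W|\,\omega(p)\,\omega(q)\,e(\cN_{\bar u}).
\]
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\to H^0(u^*T_\pi)\to\mathrm{Def}(u)\to\mathrm{Def}(\bar u)
\to H^1(u^*T_\pi)\to\mathrm{Obs}(u)\to0 .
\]
Consider a summand $L\oplus L^\vee$ of $u^*T_\pi$ from \eqref{eq:Tpi}, named so
that $\kappa=\deg L\ge0$. Let $\alpha$ be the root, positive or negative, that
corresponds to $L$. The weights of $H^0(L)$ are $\alpha(p)+jw$ for
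$0\le j\le\kappa$, and the last of these is $\alpha(q)$. If $\kappa>0$, then by
Serre duality $H^1(L^\vee)$ has the weights $-(\alpha(p)+jw)$ for $0<j<\kappa$.
If $\kappa=0$, then $H^0(L^\vee)$ has the weight $-\alpha(p)$. All other
cohomology groups vanish.

None of these weights is zero. For $\kappa=0$ this holds because $p$ is good.
If $\kappa>0$, one of the two lines defining $\alpha$ moves from $a$ to $b$.
The other has a constant label $c\ne a,b$, so $\lambda_c$ occurs in every
weight. Thus $u$ is rigid. In both cases
\[
\frac{e(H^0(L\oplus L^\vee))}{e(H^1(L\oplus L^\vee))}
=(-1)^{\kappa+1}\alpha(p)\alpha(q),
\]
and the product over all summands is
$(-1)^{\epsilon(\beta)}|W|\,\omega(p)\omega(q)$.
\end{proof}

For an edge $u$ in $X=F$ or $Y$, with initial point $p$, class $\beta$ and
covering degree $m$, put
\[
c_u=\frac{Q^\beta\,e(T_pX)}{m\,e(\cN_u)}.
\]
The sign in Lemma~\ref{lem:edge} is the sign built into $Q^\beta$ on $Y$. So,
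by \eqref{eq:euler}, every edge $u:p\to q$ in $Y$ satisfies
\begin{equation}\label{eq:match}
c_u\,\omega(q)=\omega(p)\,c_{\bar u}.
\end{equation}

\section{The localization recursion}

The next lemma is Givental's recursion \cite{Gi}, in the form that allows
non-isolated orbits and fixed points; see \cite[\S7.5]{CK} and \cite[\S3]{FL}.
It holds for any smooth projective variety with a torus action. We recall its
derivation. Statements about dependence on $z$ refer to each coefficient of a
power series in $Q$ and $\tau$, and $P_w$ denotes the polar part at $z=w$.

\begin{lemma}\label{lem:rec}
Let $\phi\in H(X)$ and $f=(M_X(\tau)\phi)|_{X^S}$. Then $f$ is rational in $z$,
with poles only at rational characters of $S$. If $p$ is an isolated fixed
point and $w\ne0$, then
\[
P_wf_p=\sum_UQ^{\beta(U)}\int_{[U]^{\vir}}
\frac{e(T_pX)}{e(\cN_U)\,(z-\psi_1)}\cdot
\Big(\ev_2^*(f-P_wf)\Big)\Big|_{z=-\psi_2}.
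\]
Here $U$ runs over the connected components of the moduli of unbroken chains of
weight $w$ that start at $p$.
\end{lemma}

\begin{proof}
Compute $f$ by virtual localization. Consider a fixed component of the moduli
space on which the cotangent line at the first marking has weight $v$. There
$\psi_1-v$ is nilpotent, so the contribution is a polynomial in $1/(z-v)$
without constant term. Hence $f=\phi+\sum_vP_vf$, and $P_vf$ is the total
contribution of the components of weight $v$.

Take a fixed stable map of weight $w\neq0$, and cut it at the end of the
longest unbroken chain that starts at the first marking. Each component of this
chain has only two fixed points, so it carries no other special points. There
are two cases. If the end of the chain is the second marking, nothing remains,
and the insertion at that end is $\phi$. Otherwise the end is a node. What
remains is then an arbitrary fixed stable map that carries all the other
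markings and has cotangent weight $v\ne w$ at the node.

In the second case the virtual classes glue along the diagonal of $X^S$. The
virtual normal bundle is the sum of those of the two pieces, minus the normal
bundle of $X^S$ in $X$, plus the line that smooths the node. The subtracted
term supplies the Euler class that appears when $\ev_{1*}$ is restricted to
$X^S$. The smoothing line contributes $1/(-\psi_2-\psi')$, where $\psi'$ is the
cotangent class of the remainder at the node. So the sum over all remainders
inserts $\sum_{v\ne w}P_vf$, evaluated at $z=-\psi_2$. The two cases add up to
$f-P_wf$.
\end{proof}

\section{Proof of Theorem \ref{thm:M}}\label{sec:unique}

The group $W$ fixes $\tau$, $D$ and every $Q^\beta$. Hence $M_Y(\tau)$ and
$D\star_\tau$ commute with $W$ and preserve $H(Y)^-$. We must prove that the
two operators
\[
A=\iota^{-1}M_Y(\tau)\,\iota,\qquad B=M_F(s)
\]
on $H(F)$ are equal. They share three properties.

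\smallskip
\noindent\textbf{(i) Normalization.}
\emph{We have $A\equiv B\equiv e^{\bar\tau/z}\pmod Q$ and
$(A-B)1=O(z^{-2})$.}

This follows from \eqref{eq:norm}, since the definition of $s$ says that
$A1=1+s/z+O(z^{-2})$.

\smallskip
\noindent\textbf{(ii) Differential equation.}
\emph{We have $(D+z\delta)A=A\Gamma_A$ and $(D+z\delta)B=B\Gamma_B$, where
$\Gamma_A$ and $\Gamma_B$ are independent of $z$ and are congruent to $D$
modulo $Q$.}

By \eqref{eq:qde} and the chain rule, we can take
$\Gamma_A=\iota^{-1}(D\star_\tau)\iota$ and $\Gamma_B=(D+\delta s)\star_s$.

\smallskip
\noindent\textbf{(iii) Recursion.}
\emph{For $\sigma\in H(F)$ and $w\neq0$, both $g=A\sigma$ and $g=B\sigma$
satisfy
\[
P_wg_{\bar p}=\sum_{\bar u:\,\bar p\to\bar q}\frac{c_{\bar u}}{z-w}\cdot
\big(g_{\bar q}-P_wg_{\bar q}\big)\big|_{z=w},
\]
where the sum is over the edges of weight $w$ from $\bar p$.}

For $B$, apply Lemmas~\ref{lem:rec} and \ref{lem:chains} to $F$, and then
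substitute $s$, which is independent of $z$. For $A$, apply Lemma~\ref{lem:rec}
to $Y$, with $\phi=\iota\sigma$ and a good point $p$ over $\bar p$. Then
$f=(\iota g)|_{Y^S}$. By Lemma~\ref{lem:points}, only chains that end at good
points $q$ contribute, and $f_q=\omega(q)g_{\bar q}$. By
Lemmas~\ref{lem:chains} and \ref{lem:edge}, these chains are rigid edges. Thus
\[
\omega(p)\,P_wg_{\bar p}=\sum_{u:\,p\to q}\frac{c_u\,\omega(q)}{z-w}\cdot
\big(g_{\bar q}-P_wg_{\bar q}\big)\big|_{z=w},
\]
and \eqref{eq:match} gives (iii).

\medskip
Write operators on $H(F)\otimes_{\C[\lambda]}\C(\lambda)$ as matrices, using
the values at the fixed points as coordinates. Cup products are then diagonal,
and $1=(1,\dots,1)$. Suppose that $A\ne B$. Let $\Delta\neq0$ be the part of
$A-B$ of lowest total degree $d$ in $Q$, and put
$\Theta=e^{-\bar\tau/z}\Delta$. By (i), $d\ge1$ and $\Theta1=O(z^{-2})$.

Each $c_{\bar u}$ has positive degree in $Q$. So (iii) expresses the polar
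parts in degree $d$ through terms of lower degree, where $A$ and $B$ agree.
Hence $\Delta$, and therefore $\Theta$, has no poles at $z\ne0$.

Since $\Gamma_A=A^{-1}(D+z\delta)A$, and likewise for $B$, the difference
$\Gamma_A-\Gamma_B$ vanishes in degrees below $d$. Let $\Gamma$ be its part of
degree $d$. Subtracting the equations in (ii) gives
$(D+dz)\Delta=\Delta D+e^{\bar\tau/z}\Gamma$, that is,
\[
\Theta_{\bar p\bar q}=\frac{\Gamma_{\bar p\bar q}}{dz+D(\bar p)-D(\bar q)},
\qquad\text{with $\Gamma$ independent of $z$.}
\]
The weight $D(\bar p)=-\sum_a(r+1-h(a))\lambda_a$ determines $\bar p$. So a
nonzero off-diagonal entry of $\Theta$ would have a pole at $z\ne0$. Therefore
$\Theta$ is diagonal and equals $\Gamma/(dz)$. Now $\Theta1=O(z^{-2})$ forces
$\Theta=0$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:CKS}}

Apply Theorem~\ref{thm:M} to the chosen lifts $\gamma_\nu$, and write
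$s=\sum s_\nu\sigma_\nu$. Then $s_\nu\equiv\tau_\nu\pmod Q$.

\smallskip
\noindent\emph{Coordinates.} For both $X=F$ and $X=Y$,
\[
c_1(TX)=\sum_i(k_{i+1}-k_{i-1})D_i+k_r\sum_a\lambda_a .
\]
Set $\deg Q_i=k_{i+1}-k_{i-1}\ge2$ and $\deg\tau_\nu=1-\deg\sigma_\nu$. By the
virtual dimension formula, $s$ is homogeneous of degree one. This has three
consequences. First, $s$ vanishes at $\tau=0$. Second, the Taylor coefficients
of each $s_\nu$ are polynomials in $Q$ and $\lambda$. Third, the Jacobian
determinant at $\tau=0$ has degree zero, and so equals $1$. Thus the $s_\nu$
are coordinates on $N$ over $\C[[Q]][\lambda]$.

\smallskip
\noindent\emph{Metric, product and unit.} Let $\xi$ be a vector field on $N$.
Apply $z\partial_\xi$ to the identity of Theorem~\ref{thm:M}, use
\eqref{eq:qde}, and cancel the invertible operator $M_Y(\tau)$. This gives
\[
\xi\star_\tau\iota\sigma=\iota\big(\xi(s)\star_s\sigma\big),
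\qquad\text{and in particular}\qquad
\xi\star_\tau\omega=\iota\big(\xi(s)\big).
\]
Therefore $\partial_{s_\nu}\star_\tau\omega=\gamma_\nu\omega$. Since
$\xi\mapsto\iota(\xi(s))$ is injective, this condition and $s|_{\tau=0}=0$
determine the coordinates. The same two formulas give
\[
{}^\omega g(\xi,\eta)=\big(\xi(s),\eta(s)\big)_F,\qquad
(\xi\circ\eta)(s)=\xi(s)\star_s\eta(s),\qquad
\partial_{\tau_0}s=1 .
\]
So $t=s(\tau)$ identifies the metrics, the products and the units. It therefore
also identifies the third derivatives of the potentials.

\smallskip
\noindent\emph{Euler fields.} Write $c_1(TF)=\sum\rho_\nu\sigma_\nu$. The
invariant classes of degree one on $Y$ are spanned by the $D_i$ and the
$\lambda_a$, so lifts are unique in degree one. Hence
$c_1(TY)=\sum\rho_\nu\gamma_\nu$. The series $s_\nu-\tau_\nu$ involves only
curve classes $\beta\ne0$. By the divisor equation, the vector field $c_1(TY)$
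acts on it as $\sum_i(\deg Q_i)Q_i\partial_{Q_i}$. So $\fE_N$ multiplies
$s_\nu-\tau_\nu$ by its degree $1-\deg\sigma_\nu$, and
\[
\fE_N(s_\nu)=(1-\deg\sigma_\nu)s_\nu+\rho_\nu .
\]
This is the formula for $\fE_F(t_\nu)$. The two fields also agree on the
$\lambda_a$.

\smallskip
\noindent\emph{The non-equivariant case.} Given homogeneous invariant lifts of
a basis of $H^*(F)$, extend them to homogeneous equivariant classes and average
over $W$. The resulting classes $\gamma_\nu$ lift a basis $\{\bar\gamma_\nu\}$
of $H(F)$, by the graded Nakayama lemma. All identities in this section have
coefficients that are polynomial in $\lambda$, so we may set $\lambda=0$. \qed

\end{document}
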